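\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title{Circle-invariant deformations of toric LeBrun metrics via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\rep}[2]{\langle #1,#2\rangle}
\newcommand{\proofend}{\hfill$\square$}
\newcommand{\vsp}{\vspace{3mm}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{example}[prop]{Example}

\begin{document}

\begin{abstract}
N.~Honda determined which circle subgroups survive when the torus symmetry of a LeBrun metric on $n\mathbf{CP}^2$ is broken by a self-dual deformation, and he counted the resulting moduli.
We give a short proof of his theorem.
The torus action on the deformation space is found by matching the fixed points of $n\mathbf{CP}^2$ with those of linear actions on $\mathbf{CP}^2$ and $S^4$, with no computation on a projective model of the twistor space.
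\end{abstract}

\maketitle

\section{Introduction}
C.~LeBrun \cite{LB91} associated a self-dual conformal structure on $n\CP^2$ with any $n$ distinct points of hyperbolic space $\mathscr H^3$.
It is invariant under a semi-free circle action.
When the points lie on a geodesic, the rotations about that geodesic enlarge the circle to a $2$-torus $G$.
Taking up a suggestion in \cite{LB93}, Honda \cite{H05} proved that for $n\ge3$ {\em exactly $n$ circles in $G$ occur as the connected symmetry group of nearby self-dual structures.}
He also found the dimensions of the corresponding moduli spaces, and showed that all of these circles but one lead to non-LeBrun metrics.

The substance of this theorem is the determination of the $G$-module $H^1(\Theta_Z)$, where $Z$ is the twistor space.
In \cite{H05} one builds $Z$ from a singular conic bundle by small resolutions and contractions, follows $H^1$ through a series of exact sequences as in \cite{LB92}, and computes the pieces with explicit vector fields and \v Cech cocycles.
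A similar method is applied to orbifolds in \cite{H12}, and a sufficient condition for equivariant deformability of Joyce metrics is given in \cite{H08}.

In this note we replace that computation by one observation:
{\em $n\CP^2$ together with $n-1$ copies of $S^4$ has the same tangent representations at its fixed points as $n$ copies of $\CP^2$.}
By the Lefschetz formula, the equivariant Euler characteristic of $\Theta_Z$ is then $n$ copies of $sl(3,\mathbf C)$ minus $n-1$ copies of $so(6,\mathbf C)$.
Two short arguments dispose of the cohomology in degrees other than one, and the weights can be read off.
The only special properties of $Z$ that we use are that it is Moishezon and contains a conjugate pair of surfaces of degree one.
Both come with LeBrun's construction.

Several of the ideas have precedents.
Counting $8$ parameters for each summand and $15$ for each neck is familiar from the gluing theory of Donaldson and Friedman \cite{DF}, by which Pedersen and Poon \cite{PP} counted the torus-invariant deformations.
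Equivariant index theory is applied to the self-dual deformation complex on orbifolds in \cite{LV}, and Viaclovsky \cite{V} determines local index terms by evaluating them on known examples, as we do.
The method of our vanishing proof is not new either; to our knowledge it goes back to Campana \cite{C} (see also \cite{H99}).

\section{The character of the deformation space}
\noindent\textbf{(2.1)}
We first record what we need from \cite{LB91}.
Let $n\ge 3$, let $q_1,\dots,q_n$ lie in this order on a geodesic $\ell$ with end points $q_0$ and $q_{n+1}$, and let $[g]$ be the LeBrun structure on $M=n\CP^2$.
The quotient of $M$ by the semi-free circle $K_0=U(1)$ is the closed ball $\ol{\mathscr H}{}^3$.
The fibers over $q_1,\dots,q_n$ and over the boundary are points.
Elsewhere $M$ is a principal bundle, with the same Chern number $\pm1$ around each of $q_1,\dots,q_n$.

The fixed points of $G$ are the points $x_i$ over $q_i$, $0\le i\le n+1$.
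Let $S_i$, $0\le i\le n$, be the sphere over the segment $[q_i,q_{i+1}]$, and let $S_{n+1}$ be the sphere over the boundary.
These $n+2$ spheres form a cycle, in which neighbors meet transversally in one point.
Their union is the set of points with infinite stabilizer in $G$.

Let $s:G\to U(1)$ be the angle of rotation about $\ell$, and let $t_i:G\to U(1)$ be the character by which $G$ turns the circle fibers in $S_i$, $0\le i\le n$.
With $t=t_0$, the pair $(s,t)$ identifies $G$ with $U(1)\times U(1)$.
For characters $a,b$ we write $\rep ab$ for $\mathbf C^2$ with the action $\mathrm{diag}(a,b)$, viewed as an oriented real representation.
Thus $\rep ab\simeq\rep{a^{-1}}{b^{-1}}$.
For a suitable sense of rotation we have $t_i=s^{-i}t$ and
\begin{equation}\label{eqn-tangent}
T_{x_0}M=\rep{t_0}{s},\quad
T_{x_i}M=\rep{t_{i-1}}{t_i}\ \ (1\le i\le n),\quad
T_{x_{n+1}}M=\rep{t_n}{s^{-1}}.
\end{equation}
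Indeed, near these three kinds of points the quotient map is modeled on
$$
(z_1,z_2)\longmapsto\quad(|z_1|,z_2),\qquad(|z_2|^2-|z_1|^2,\,2z_1\ol z_2),\qquad(-|z_1|,\ol z_2),
$$
with values in $\mathbf R\times\mathbf C$, where $\mathbf R$ runs along $\ell$ and $G$ acts on $\mathbf C$ by $s$.
The same Hopf map serves for all of $x_1,\dots,x_n$ because the Chern numbers agree, and it gives $t_{i-1}/t_i=s$.
In each model the complex orientation is the one given by $\mathbf R$, the fiber and $\mathbf C$, in this order.
This is the orientation of $n\CP^2$, since $t_0/t_n=s^n$ shows that $S_{n+1}$ has self-intersection $+n$ for it.

Let $\pi:Z\to M$ be the twistor fibration.
We use the following two facts (\cite{LB91}; for arbitrary torus-invariant metrics see \cite{F} and \cite[Proposition 2.1]{H08}).
\begin{itemize}
\item[(a)] $Z$ is Moishezon.
\item[(b)] $-K_Z=2D+2\ol D$ for a conjugate pair of smooth irreducible surfaces $D,\ol D$ which meet in a twistor line $L$.
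\end{itemize}
As on any twistor space \cite{AHS}, $\Theta_Z|_L\simeq\mathscr O(2)\oplus\mathscr O(1)^{\oplus2}$, and $H^0(\Theta_Z)$ is the complexified Lie algebra of the conformal group $\Gamma$.
In particular $D\cdot L=\ol D\cdot L=1$.
The group $\Gamma$ is compact because $M$ is not a sphere \cite{LF}.

\vsp\noindent\textbf{(2.2)}
We begin with the cohomology in degrees other than one.
The whole group $\Gamma$ is known \cite{HV}, but its identity component $\Gamma_0$ can be found directly.

\begin{prop}\label{prop-vanish}
We have $\Gamma_0=G$, so that $H^0(\Theta_Z)$ is the trivial $G$-module $\mathbf C^2$.
Moreover $H^2(\Theta_Z)=H^3(\Theta_Z)=0$.
\end{prop}

\noindent Proof.
A torus in $\Gamma$ containing $G$ fixes $x_0$ and so embeds in $SO(4)$.
Hence $G$ is a maximal torus.
An element $\gamma\in\Gamma_0$ normalizing $G$ permutes the spheres $S_i$ and acts trivially on homology.
Thus $\gamma(S_i)$ meets both neighbors of $S_i$, and in a cycle of length $n+2\ge5$ this forces $\gamma(S_i)=S_i$.
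So $\gamma$ preserves the $n+1\ge3$ distinct lines $\mathrm{Lie}(\ker t_i)$ in the plane $\mathrm{Lie}(G)$, and cannot act on that plane as a reflection.
Therefore $\Gamma_0$ has no roots, and $\Gamma_0=G$.

Next let $A=kD+l\ol D$ with $k,l\ge0$.
The bundle $\Omega^1_Z(-A)$ has no non-zero section on $L$, and hence none on the curves near $L$.
The normal bundle of $L$ is $\mathscr O(1)^{\oplus 2}$ in $Z$ and $\mathscr O(1)$ in $D$ and in $\ol D$, so these curves sweep out an open set in each of the three manifolds.
Thus $\Omega_Z^1(-A)$ has no non-zero section on $Z$, on $D$ or on $\ol D$.
By the restriction sequences, $H^1(\Omega^1_Z(-A-D))$ and $H^1(\Omega^1_Z(-A-\ol D))$ therefore inject into $H^1(\Omega^1_Z(-A))$.
For $k\ge1$ this gives
$$
H^1(\Omega_Z^1(-A))\hookrightarrow H^1(\Omega^1_Z(-D))\hookrightarrow
\ker\{H^1(\Omega^1_Z)\lra H^1(\Omega^1_D)\}.
$$
The Hodge decomposition holds on the Moishezon manifolds $Z$ and $D$ \cite[\S5]{DGMS}, so the last space lies in the kernel of $H^2(Z,\mathbf C)\to H^2(D,\mathbf C)$.
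A class in this kernel has degree zero on the fiber $L$, and so equals $\pi^*\alpha$ for some $\alpha\in H^2(M,\mathbf C)$.
Since $\pi|_D:D\to M$ has degree $\pm1$, it is injective on cohomology, and $\alpha=0$.
Hence
\begin{equation}\label{eqn-vanish}
H^0(\Omega^1_Z(-A))=H^1(\Omega^1_Z(-A))=0\quad\text{for }k\ge1,\ l\ge 0.
\end{equation}
Now take $A=-K_Z$ and apply Serre duality.
\proofend

\vsp\noindent\textbf{(2.3)}
We come to the main computation.
For a character $a$ of $G$, put $[a]=a+a^{-1}$.

\begin{prop}\label{prop-main}
The character of the $G$-module $H^1(\Theta_Z)$ is
\begin{equation}\label{eqn-char}
(n-1)+(n-2)[s]+\sum_{i=2}^{n-1}\big([t_{i-1}]+[t_i]\big),\qquad t_i=s^{-i}t.
\end{equation}
In particular its dimension is $7n-13$.
\end{prop}

\noindent Proof.
Let $N$ be a compact self-dual manifold with an effective isometric $G$-action, and let $W$ be its twistor space.
Write $\chi(N)$ for the alternating sum of the characters of the $H^q(\Theta_W)$.
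Over a fixed point $x$ with $T_xN=\rep ab$ lie exactly two fixed points of $W$, with tangent weights $(a,b^{-1},ab^{-1})$ and $(a^{-1},b,a^{-1}b)$.
If $\tau$ generates a dense subgroup of $G$, the holomorphic Lefschetz formula \cite{AB} reads
$$
\chi(N)(\tau)=\sum_{w\in W^G}\frac{\mathrm{tr}(\tau\,|\,T_wW)}{\det(1-\tau^{-1}\,|\,T_wW)}.
$$
All we need from it is that $\chi(N)$ is a sum over $x\in N^G$ of terms depending only on the oriented representation $T_xN$.

Let $P_i$ be $\CP^2$ with the Fubini--Study metric and the action $\mathrm{diag}(1,t_{i-1},t_i)$.
Let $\Sigma_i$ be the round sphere $\rep{t_i}s\cup\{\infty\}$.
Their tangent representations at the fixed points are
$$
P_i:\ \rep{t_{i-1}}s,\ \rep{t_{i-1}}{t_i},\ \rep{t_i}{s^{-1}};\qquad
\Sigma_i:\ \rep{t_i}s,\ \rep{t_i}{s^{-1}}.
$$
By \eqref{eqn-tangent}, the combined list for $M,\Sigma_1,\dots,\Sigma_{n-1}$ is the combined list for $P_1,\dots,P_n$.
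Therefore
\begin{equation}\label{eqn-add}
\chi(M)=\sum_{i=1}^n\chi(P_i)-\sum_{i=1}^{n-1}\chi(\Sigma_i).
\end{equation}

The twistor spaces of $P_i$ and $\Sigma_i$ are the flag manifold and $\CP^3$, whose tangent sheaves have no higher cohomology \cite{B}.
So $\chi(P_i)$ is the character of $sl(3,\mathbf C)$, and $\chi(\Sigma_i)$ is that of $so(6,\mathbf C)=\Lambda^2\mathbf C^6$, where $\mathbf C^6$ has character $2+[s]+[t_i]$.
With $\rho_i=1+[s]+[t_{i-1}]+[t_i]$, this says
\begin{align*}
\chi(P_i)&=2+[s]+[t_{i-1}]+[t_i]=1+\rho_i,\\
\chi(\Sigma_i)&=3+2[s]+[t_{i-1}]+2[t_i]+[t_{i+1}]=1+\rho_i+\rho_{i+1}.
\end{align*}
Thus \eqref{eqn-add} becomes $\chi(M)=1-(\rho_2+\dots+\rho_{n-1})$.
By Proposition \ref{prop-vanish} the character of $H^1(\Theta_Z)$ is $2-\chi(M)$, which is \eqref{eqn-char}.
\proofend

\vsp
Proposition 2.1 of \cite{H05} also identifies the three summands on which $K_0$ has weight $0$, $1$ and $-1$.
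This is not needed below, but it is easily recovered.
Over $S_{n+1}$ lie two $K_0$-fixed sections $C_0,\ol C_0$ of $\pi$.
They are rational curves with normal bundle $\mathscr O(1-n)^{\oplus2}$ \cite{LB91}, on which $K_0$ has weight $1$ and $-1$ respectively.
Since $-K_Z\cdot C_0<0$, we may suppose $C_0\subset D$.
In the sequence
$$
0\lra\Theta_Z(-D)\lra\Theta_Z\otimes\mathscr I_{C_0}\lra\Theta_Z|_D(-C_0)\lra0
$$
both outer terms have $H^2=0$ by Serre duality: the first by \eqref{eqn-vanish}, the last because $\Omega^1_Z|_D(K_D+C_0)$ is negative on $L$ (here $K_D\cdot L=-3$ and $C_0\cdot L\le1$).
So $H^1(\Theta_Z)$ maps onto $H^1(N_{C_0/Z})\simeq\mathbf C^{2n-4}$, and by \eqref{eqn-char} the summand of weight $1$ maps isomorphically.
The conjugate statement holds for $\ol C_0$.
The summand of weight $0$ is the common kernel of the two maps.
As the normal bundles have no sections, this kernel is $H^1(\Theta_Y)$, where $Y$ is the blow-up of $Z$ along $C_0\cup\ol C_0$.

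\section{Deformations with circle symmetry, and examples}
\noindent\textbf{(3.1)}
The circle $K_0=\ker s$ fixes $S_{n+1}$ pointwise.
For $1\le i\le n-1$ let
$$
K_i=\ker t_i=\{(s,t)\in G\mid t=s^i\}
$$
be the circle which fixes $S_i$ pointwise.
These are the subgroups denoted by the same letters in \cite{H05}.
We say that a conformal structure has {\em only $K$-symmetry} if $K$ is the identity component of its conformal group.
Honda's theorem is the following.

\begin{prop}\label{prop-moduli}
Let $n\ge3$ and let $K\subset G$ be a circle subgroup.
Then $[g]$ has small $K$-equivariant deformations to self-dual structures with only $K$-symmetry exactly when $K$ is one of $K_0,\dots,K_{n-1}$.
The moduli space of the structures so obtained has dimension
\begin{itemize}
\item $3n-6$ for $K_0$,
\item $n$ for $K_1$ and $K_{n-1}$,
\item $n+2$ for $K_i$ with $2\le i\le n-2$.
\end{itemize}
For $K\ne K_0$, none of these structures is conformally isometric to a LeBrun metric.
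\end{prop}

\noindent Proof.
Let $V$ be the real part of $H^1(\Theta_Z)$.
Since $\Gamma$ is compact and $H^2(\Theta_Z)=0$, the slice theorem and Kuranishi theory for self-dual structures (\cite{KK}; see also \cite{DF}) provide an invariant ball $B\subset V$ about $0$ and a $\Gamma$-equivariant family of self-dual structures $c_v$, $v\in B$, with $c_0=[g]$ and the following properties.
Every self-dual structure near $[g]$ is carried to some $c_v$ by a diffeomorphism $f$ near the identity.
The isomorphisms from $c_v$ to $c_w$ are the elements of $\Gamma$ sending $v$ to $w$.

If the given structure is $K$-invariant, then $k\mapsto fkf^{-1}$ is a homomorphism $K\to\Gamma_0=G$ close to the inclusion, and hence equal to it.
So the nearby structures with only $K$-symmetry are, up to isomorphism, precisely the $c_v$ with $v\in V^K\setminus V^G$.
Each of them is joined to $[g]$ through $K$-invariant structures by scaling $v$.

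Now $V^K\neq V^G$ if and only if some non-trivial weight in \eqref{eqn-char} is trivial on $K$.
These weights are $s^{\pm1},t_1^{\pm1},\dots,t_{n-1}^{\pm1}$, and their kernels are $K_0,K_1,\dots,K_{n-1}$.
This proves the first assertion.
Moreover \eqref{eqn-char} gives $V^{K_i}=\mathbf R^{n-1}\oplus\mathbf C^{m_i}$, where
$$
m_0=n-2,\qquad m_1=m_{n-1}=1,\qquad m_i=2\quad(2\le i\le n-2).
$$
The circle $G/K_i$ acts trivially on the first summand and by scalars on the second.
Since $\Gamma/G$ is finite, the moduli space has dimension $(n-1)+2m_i-1$, as claimed.

Finally let $1\le i\le n-1$.
On $K_i$ we have $t_0=s^i$ and $t_n=s^{i-n}$, so general points of $S_0$ and $S_n$ have stabilizers in $K_i$ of orders $i$ and $n-i$.
One of these exceeds $1$, because $n\ge3$.
Thus the only circle of symmetries of the deformed structure is not semi-free, whereas every LeBrun metric has a semi-free one.
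\proofend

\vsp\noindent\textbf{(3.2)}
We close with two examples.

\begin{example}{\rm
For $n=3$ the character \eqref{eqn-char} is $2+[s]+[t_1]+[t_2]$, and each of $K_0,K_1,K_2$ gives a $3$-dimensional family.
For $n=4$ it is $3+2[s]+[t_1]+2[t_2]+[t_3]$, and $K_0,\dots,K_3$ give families of dimensions $6,4,6,4$.
}\end{example}

\begin{example}{\rm
The argument is not confined to LeBrun metrics.
Let $G$ act effectively and linearly on $\CP^2$, so that $\chi(\CP^2)=1+\rho$ with $\rho=1+[a]+[b]+[ab^{-1}]$.
Attach a further $\CP^2$ equivariantly at each of the three fixed points.
The resulting action on $4\CP^2$ preserves a Joyce metric \cite{J}, whose twistor space satisfies (a) and (b) by \cite{F}.
The invariant spheres form a cycle of length six with distinct isotropy groups, so the proof of Proposition \ref{prop-vanish} applies.
As in \eqref{eqn-add}, each attachment adds the character of a projective plane and subtracts that of a sphere, which lowers $\chi$ by $\rho$.
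Hence $H^1(\Theta_Z)$ has character
$$
2-(1+\rho-3\rho)=3+2[a]+2[b]+2[ab^{-1}].
$$
So exactly three circles admit equivariant deformations which break the torus symmetry, and each gives a $6$-dimensional moduli space.
}\end{example}

\end{document}
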